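\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{longtable}
\usepackage{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Past}{\mathcal{P}}
\newcommand{\DD}{\mathcal{D}}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Host Sequences and Weyl's Theorem\\ for Measures of Positive Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\mu$ be an ergodic $\times p$ invariant measure of positive entropy. Lindenstrauss, Meiri and Peres showed that $(c_nx)$ equidistributes in $\mu$-probability whenever $(c_n)$ has $p$-adic collision exponent less than $2$. We prove equidistribution almost everywhere, under a much weaker hypothesis which is sharp in both of its parameters. It follows that Weyl's metric theorem holds for $\mu$ along every increasing integer sequence of polynomial growth, and we show that no faster growth rate can be allowed. We also prove that $(n!\,x)$ equidistributes for $\mu$ almost every $x$.
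\end{abstract}

\section{Introduction}

Host sequences were introduced by Meiri \cite{meiri}. A sequence $(c_n)$ is $p$-Host if $(c_nx)$ is uniformly distributed modulo $1$ for almost every $x$, with respect to every ergodic $\times p$ invariant measure $\mu$ of positive entropy. For Lebesgue measure any sequence of distinct integers will do, by Weyl's theorem \cite{weyl}, but the example $c_n=p^n$ shows that for other measures more is needed. The name refers to Host's theorem \cite{host} that $(q^n)$ has this property when $q\geq 2$ is prime to $p$, which is a pointwise strengthening of Rudolph's theorem.

Geometric progressions are by now well understood. Lindenstrauss \cite{lind} weakened the assumption on $p$ and $q$, and Hochman and Shmerkin \cite{HS} reduced it to multiplicative independence (see also \cite{short}). Less is known about general sequences. Host's method measures a sequence by its collision exponent $\Gamma_p\in[1,2]$, which counts coincidences modulo powers of $p$, and it gives almost everywhere equidistribution when the entropy of $\mu$ exceeds $(\Gamma_p-1)\log p$ \cite{meiri,LMP}. To reach all measures of positive entropy in this way, the sequence must have essentially as few collisions as possible, with respect to $p$ or, by \cite{lind}, to one of its prime factors. There is a similar threshold in terms of growth. For an increasing integer sequence with $c_n=O(n^d)$, the exceptional set in Weyl's theorem has dimension at most $1-1/d$ \cite{ET}, and this says nothing about measures of smaller dimension.

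Lindenstrauss, Meiri and Peres \cite{LMP} removed the entropy threshold by means of their theorem on the entropy of convolutions, at the cost of a weaker conclusion. They showed that if $\Gamma_p<2$, then the Weyl averages of $(c_nx)$ tend to zero \emph{in probability} for every $\mu$ as above. To our knowledge it has remained open whether they tend to zero almost everywhere. In this paper we prove that they do. In fact it is enough that the first $N$ terms do not concentrate modulo one power of $p$, which need only grow faster than every power of $\log N$.

As in Host's proof, we condition $\mu$ on all digits but the first $k$, and use the exponential decay of the atoms of the conditional measure. We then condition once more, on the event that a Weyl average is large. Unless this event is exponentially unlikely, we obtain a measure which has almost full entropy and exponentially many large Fourier coefficients, and we show that there is no such measure. Bounds on the number of large Fourier coefficients are known for self-similar measures \cite{kaufman,tsujii}, and under uniform non-concentration hypotheses \cite{khalil}. They are closely related to the inverse theorems of Hochman \cite{inverse} and Shmerkin \cite{shmerkin}. We prove the bound we need by a short martingale argument. The idea behind it, that there is cancellation at every scale where both the points and the frequencies are spread out, is that of Dolgopyat's method as used by Dyatlov and Jin \cite{DJ}.

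Subsection~\ref{sub:term} fixes our conventions, Subsection~\ref{sub:host} defines the quantities attached to a sequence, and Subsection~\ref{sub:results} contains the precise statements.

\medskip
\noindent\textbf{List of Notation}
\begin{longtable}[l]{p{80pt} p{320pt}}
$T$ & The map $x\mapsto px \bmod 1$ on $[0,1)$.\\
$\Lambda$ & The digit set $\{0,\ldots,p-1\}$.\\
$x_i^j$ & The word $(x_i,\ldots,x_j)$ of base $p$ digits of $x$.\\
$\FF_j$ & The $\sigma$-algebra generated by the first $j$ digits.\\
$\mu$, $h$ & An ergodic $T$-invariant measure, and its entropy.\\
$m(N,k)$ & Concentration of $c_1,\ldots,c_N$ modulo $p^k$.\\
$\DD$ & A dictionary of words of length $L$.\\
$V_j$, $W_j$ & Conditional variances of points and of frequencies at scale $j$.
\end{longtable}

\subsection{Terminology}\label{sub:term}
\begin{enumerate}
\item The integer $p\geq2$ is fixed, and all constants may depend on it. Logarithms are natural unless a base is shown.
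\item We write $e(t)=e^{2\pi it}$, and $\hat\sigma(\xi)=\int e(\xi x)\,d\sigma(x)$ for a measure $\sigma$ on $[0,1)$ and $\xi\in\RR$. The fractional part of $t$ is $\{t\}$.
\item A \emph{cell} is an interval $[r,r+1)$ with $r\in\ZZ$. A \emph{cylinder of length $k$} is an atom of $\FF_k$.
\item $H$ denotes Shannon entropy. For a complex random variable $Z$ we put $\Var Z=\EE|Z-\EE Z|^2$.
\end{enumerate}

\subsection{Host Sequences}\label{sub:host}

Our arguments apply to real sequences, so we do not assume that the $c_n$ are integers.

\begin{definition}
A real sequence $(c_n)_{n\geq1}$ is \emph{$p$-Host} if for every ergodic $T$-invariant probability measure $\mu$ of positive entropy, $(c_nx)$ is uniformly distributed modulo $1$ for $\mu$ almost every $x\in[0,1)$.
\end{definition}

\begin{definition}
The \emph{concentration} of $(c_n)$ is
$$m(N,k)=\frac1N\max_{r\in\ZZ}\#\{n\leq N:\ \lfloor c_n\rfloor\equiv r \bmod p^k\}.$$
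The \emph{collision exponent} of an integer sequence is
$$\Gamma_p=\limsup_{k\to\infty}\frac1k\log_p\#\{(n,n'):\ n,n'\leq p^k,\ c_n\equiv c_{n'} \bmod p^k\}.$$
\end{definition}

\subsection{Results}\label{sub: results}\label{sub:results}

\begin{theorem}\label{th:main}
Suppose that there are $\gamma>0$ and positive integers $k_N$ such that
$$\frac{k_N}{\log\log N}\to\infty\qquad\text{and}\qquad m(N,k_N)\leq e^{-\gamma k_N}\ \text{ for all large }N.$$
Then $(c_n)$ is $p$-Host.
\end{theorem}

Taking $k_N$ of order $\log N$, we obtain the almost everywhere form of the theorem of \cite{LMP}, a version of Weyl's theorem, and Host's theorem along subsequences.

\begin{corollary}\label{cor:main}
The following sequences are $p$-Host.
\begin{enumerate}
\item Every integer sequence with $\Gamma_p<2$.
\item Every positive sequence with $\inf_n(c_{n+1}-c_n)>0$ and $c_n=O(n^d)$ for some $d$.
\item The sequence $(q^{a_n})$, where $q\geq2$ is an integer, some prime factor of $p$ does not divide $q$, and $(a_n)$ is any strictly increasing sequence of positive integers with $a_n=O(n^d)$ for some $d$.
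\end{enumerate}
\end{corollary}

Neither hypothesis of Theorem~\ref{th:main} can be relaxed.

\begin{theorem}\label{th:sharp}
\begin{enumerate}
\item If $\log\psi(n)/\log n\to\infty$, then there is a strictly increasing sequence of positive integers which is not $p$-Host and satisfies $c_n\leq\psi(n)$ for all large $n$.
\item Let $C>0$ and $k_N=\lfloor C\log\log N\rfloor$. There is a strictly increasing sequence of positive integers which is not $p$-Host and satisfies $m(N,k_N)\leq2p^{-k_N}$ for all large $N$.
\end{enumerate}
\end{theorem}

In the first example $m(N,k)=1/N$ as soon as $p^k>\psi(N)$. So the constant $\gamma$ cannot be replaced by a quantity tending to zero, however slowly.

\paragraph{Leading digits.} Theorem~\ref{th:main} looks at the last digits of the $c_n$. There is a counterpart for the first digits, which applies to sequences like $n!$ that tend to zero $p$-adically.

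\begin{theorem}\label{th:leading}
Let $c_n\geq1$ be nondecreasing, and put $d_n=\lfloor\log_pc_n\rfloor+1$. Suppose that there are $C,\gamma>0$ and integers $k_N$ with $k_N/\log\log N\to\infty$, such that for all large $N$:
\begin{enumerate}
\item[(a)] $k_N\leq d_N/(\log N)^2$;
\item[(b)] each value of $\lfloor c_np^{k_N-d_n}\rfloor$ occurs for at most $Ne^{-\gamma k_N}$ indices $n\in(\sqrt N,N]$;
\item[(c)] each interval of length $k_N$ contains $d_n$ for at most $CNk_N/d_N$ indices $n\in(\sqrt N,N]$.
\end{enumerate}
Then $(c_n)$ is $p$-Host.
\end{theorem}

\begin{corollary}\label{cor:factorial}
The sequences $(n!)$ and $(n^n)$ are $p$-Host for every $p$.
\end{corollary}

Both theorems give sufficient conditions. We do not obtain a necessary and sufficient condition for an individual sequence to be $p$-Host.

\medskip
\noindent\textbf{Outline of the Paper.} Section~\ref{sec:full} contains the bound on large Fourier coefficients. The equidistribution theorems are deduced from it in Section~\ref{sec:equi}, and the examples of Theorem~\ref{th:sharp} are constructed in Section~\ref{sec:sharp}.

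\section{Full Measures}\label{sec:full}

No dynamics appears in this section. We isolate the property of $\mu$ which survives conditioning, and show that it limits the number of large Fourier coefficients. The proofs of two entropy estimates are postponed to Appendix~\ref{app:entropy}. Fix $h>0$.

\begin{definition}\label{def:full}
Let $\eta>0$. An \emph{$\eta$-dictionary} is a set $\DD\subseteq\Lambda^L$ with $L\geq2/\eta$ and $|\DD|\leq e^{(h+\eta)L}$. Given such a dictionary:
\begin{enumerate}
\item A word $x_1^k$ is \emph{typical} if $x_{j+1}^{j+L}\notin\DD$ for at most $\eta k$ of the indices $0\leq j\leq k-L$.
\item A probability measure $\sigma$ on $[0,1)$ is \emph{$k$-full} if $x_1^k$ is typical for $\sigma$ almost every $x$, and every cylinder of length $k$ has mass at most $e^{-(h-\eta)k}$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:spectrum}
For all $\epsilon,\gamma>0$ there is an $\eta>0$ with the following property. For every $\eta$-dictionary there is a $k_0$ such that if $k\geq k_0$ and $\sigma$ is $k$-full, then the set
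$$\{\xi\in[0,p^k):\ |\hat\sigma(\xi)|\geq\epsilon\}$$
meets at most $e^{\gamma k}$ cells.
\end{proposition}

\subsection{Spread at a Given Scale}

For a probability measure $\sigma$ on $[0,1)$ and $j\geq0$, define the $\FF_j$-measurable function
$$V_j=\Var_\sigma(T^jx\mid\FF_j).$$
A full measure cannot carry much more than its share of entropy at typical scales, and therefore it must carry some entropy at nearly all of them.

\begin{lemma}\label{lem:points}
Fix an $\eta$-dictionary with words of length $L$. For all large $k$ and every $k$-full $\sigma$,
$$\sum_{j=0}^{k+1}\sigma\big(V_j\leq p^{-2L}\big)\leq\frac{4+\log p}{h}\,\eta k.$$
\end{lemma}

Frequencies are read in the opposite direction, from the large scales to the small ones. For a random variable $\xi\in[0,p^k)$ and $0\leq j\leq k$, define the number
$$W_j=\EE\,\Var\big(\{\xi/p^j\}\ \big|\ \lfloor\xi/p^j\rfloor\big)\in[0,1].$$

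\begin{lemma}\label{lem:freq}
For every $\gamma>0$ there is a $b=b(\gamma)>0$ such that for all large $k$, if $H(\lfloor\xi\rfloor)\geq\gamma k$ then $\sum_{j=0}^kW_j\geq bk$.
\end{lemma}

To connect the two, consider for each real $\xi$ the martingale
$$M_j(\xi)=\EE_\sigma\big(e(\xi x)\mid\FF_j\big),\qquad j\geq0.$$
It is bounded by $1$ and starts at $\hat\sigma(\xi)$. Given $\ell\in\NN$, let $D_j(\xi)=\|M_{j+\ell}(\xi)-M_j(\xi)\|_{L^2(\sigma)}$. Martingale increments are orthogonal, so
\begin{equation}\label{eq:budget}
\sum_{j\geq0}D_j(\xi)^2=\sum_{j\geq0}\big(\|M_{j+\ell}(\xi)\|_2^2-\|M_j(\xi)\|_2^2\big)\leq\ell.
\end{equation}
The next lemma says that where $\sigma$ is spread out, the martingales of two nearby frequencies cannot both be large and stand still.

\begin{lemma}\label{lem:core}
If $\xi'=\xi+\theta p^j$ with $|\theta|\leq1/2$, then
$$16\,\theta^2\,\EE_\sigma\big(|M_j(\xi)|^2V_j\big)\leq3\big(D_j(\xi)^2+D_j(\xi')^2+\pi^2p^{-2\ell}\big).$$
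\end{lemma}

\begin{proof}
Put $\chi(x)=e(\theta p^jx)$, so that $e(\xi'x)=\chi(x)e(\xi x)$. The function $\chi$ varies by at most $\pi p^{-\ell}$ on a cylinder of length $j+\ell$. Hence $|M_{j+\ell}(\xi')-\chi M_{j+\ell}(\xi)|\leq\pi p^{-\ell}$, and
\begin{equation}\label{eq:upper}
\|M_j(\xi')-\chi M_j(\xi)\|_2\leq D_j(\xi)+D_j(\xi')+\pi p^{-\ell}.
\end{equation}
On a cylinder of length $j$, both $M_j(\xi)$ and $M_j(\xi')$ are constant. The mean is the best constant approximation in $L^2$, so
$$\EE_\sigma\big(|M_j(\xi')-\chi M_j(\xi)|^2\mid\FF_j\big)\geq|M_j(\xi)|^2\Var_\sigma(\chi\mid\FF_j).$$
On such a cylinder $\chi(x)$ is a unimodular constant times $e(\theta T^jx)$. Let $y,y'$ be independent samples from the conditional law of $T^jx$. Since $|e(t)-1|\geq4|t|$ for $|t|\leq1/2$,
$$\Var_\sigma(\chi\mid\FF_j)=\tfrac12\EE|e(\theta y)-e(\theta y')|^2\geq8\theta^2\EE(y-y')^2=16\theta^2V_j.$$
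Integrating and comparing with the square of \eqref{eq:upper} proves the lemma.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:spectrum}}

Let $b=b(\gamma)$ be given by Lemma~\ref{lem:freq}, and choose $\eta$ so that $(4+\log p)\eta/h\leq\epsilon^2b/2$. Fix an $\eta$-dictionary with words of length $L$. Suppose that $\sigma$ is $k$-full and that the set in the proposition meets more than $e^{\gamma k}$ cells. Choose one of its points in each of these cells, and let $\xi$ be uniformly distributed on the chosen points. Then $H(\lfloor\xi\rfloor)\geq\gamma k$.

Write $s_j=\sigma(V_j\leq p^{-2L})$. For each chosen frequency we have $\EE_\sigma|M_j(\xi)|^2\geq|\hat\sigma(\xi)|^2\geq\epsilon^2$ and $|M_j(\xi)|\leq1$, and therefore
$$\EE_\sigma\big(|M_j(\xi)|^2V_j\big)\geq p^{-2L}(\epsilon^2-s_j).$$

For $1\leq j\leq k+1$, let $\xi'$ be a conditionally independent copy of $\xi$ given $\lfloor\xi/p^{j-1}\rfloor$, and put $\theta=(\xi'-\xi)/p^j$. Then $\xi'$ has the law of $\xi$, we have $|\theta|<1/p\leq 1/2$, and $\EE\theta^2=2p^{-2}W_{j-1}$. Averaging Lemma~\ref{lem:core} over $(\xi,\xi')$ gives
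$$32\,p^{-2L-2}\,W_{j-1}(\epsilon^2-s_j)\leq6\,\EE D_j(\xi)^2+3\pi^2p^{-2\ell}.$$
We sum over $j$. If $k$ is large, then by Lemmas~\ref{lem:points} and \ref{lem:freq} and the choice of $\eta$,
$$\sum_{j=1}^{k+1}W_{j-1}(\epsilon^2-s_j)\geq\epsilon^2bk-\sum_{j=1}^{k+1}s_j\geq\tfrac12\epsilon^2bk.$$
Together with \eqref{eq:budget} this yields
$$16\,p^{-2L-2}\epsilon^2b\,k\leq6\ell+3\pi^2p^{-2\ell}(k+1)$$
for every $\ell$. With $\ell=\lceil\sqrt k\rceil$ the right side is $o(k)$, so $k$ is bounded by a constant which does not depend on $\sigma$. \qed

\section{Equidistribution Theorems}\label{sec:equi}

\subsection{Preliminaries}\label{sub:prelim}

Fix an ergodic $T$-invariant $\mu$ of entropy $h>0$, an integer $u\geq1$ and $\epsilon\in(0,1)$. Put
$$A_N(x)=\frac1N\sum_{n=1}^Ne(uc_nx),\qquad N_i=\lceil(1+\epsilon)^i\rceil.$$
For $N_i\leq N<N_{i+1}$ we have $|A_N|\leq|A_{N_i}|+\epsilon+o(1)$. By Weyl's criterion it is therefore enough to prove, for every $u$ and $\epsilon$, that
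\begin{equation}\label{eq:goal}
\limsup_{i\to\infty}|A_{N_i}(x)|\leq3\epsilon\qquad\text{for $\mu$ almost every $x$.}
\end{equation}
Since $\log N_i$ is of order $i$, the assumption $k_N/\log\log N\to\infty$ gives
\begin{equation}\label{eq:summable}
\sum_ie^{-\delta k_{N_i}}<\infty\qquad\text{for every }\delta>0.
\end{equation}

Let $\eta$ be given by Proposition~\ref{prop:spectrum} for the parameters $\epsilon/2$ and $\gamma/2$. By the Shannon--McMillan theorem there is an $\eta$-dictionary $\DD\subseteq\Lambda^L$ with $\mu(x_1^L\notin\DD)<\eta/2$, which we fix. By the ergodic theorem, for almost every $x$ the word $x_1^k$ is typical for all large $k$.

\subsection{Proof of Theorem~\ref{th:main}}

Disintegrate $\mu$ over the map $T^k$,
$$\mu=\int\mu_z^{(k)}\,d\mu(z),$$
where $\mu_z^{(k)}$ is carried by $T^{-k}z=\{(r+z)/p^k:0\leq r<p^k\}$. Following Host \cite{host}, let $\phi_k(x)$ be the mass which $\mu^{(k)}_{T^kx}$ gives to $x$. This is the conditional probability of the first $k$ digits given all the others. By the chain rule and invariance, $\phi_k=\prod_{j=0}^{k-1}\phi_1\circ T^j$. Since $\int-\log\phi_1\,d\mu=h$, the ergodic theorem gives $-\frac1k\log\phi_k\to h$ almost everywhere. Hence almost every $x$ lies, for all large $k$, in
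$$G_k=\big\{x:\ x_1^k\text{ is typical and }\phi_k(x)\leq e^{-(h-\eta/2)k}\big\}.$$

\begin{lemma}\label{lem:deviation}
If $k$ is large enough and $m(N,k)\leq e^{-\gamma k}$, then
$$\mu\big(G_k\cap\{|A_N|>2\epsilon\}\big)\leq4e^{-\eta k/2}.$$
\end{lemma}

\begin{proof}
Otherwise there is a $\zeta\in\{\pm1,\pm i\}$ for which
$$B=G_k\cap\{\operatorname{Re}(\zeta A_N)>\epsilon\}$$
has $\mu(B)>e^{-\eta k/2}$. Choose $z$ with $\mu_z^{(k)}(B)>e^{-\eta k/2}$, and let $\sigma=\mu_z^{(k)}(\,\cdot\mid B)$. A cylinder of length $k$ contains only one point of $T^{-k}z$, so its $\sigma$-mass is at most $e^{-(h-\eta/2)k}e^{\eta k/2}$. Thus $\sigma$ is $k$-full. As $\sigma$ is carried by $B$,
\begin{equation}\label{eq:large}
\frac1N\sum_{n=1}^N|\hat\sigma(uc_n)|\geq\Big|\int A_N\,d\sigma\Big|>\epsilon.
\end{equation}

On the other hand, $|\hat\sigma|$ has period $p^k$, because $\sigma$ is carried by a translate of $p^{-k}\ZZ$. By Proposition~\ref{prop:spectrum}, $|\hat\sigma|<\epsilon/2$ outside at most $e^{\gamma k/2}$ cells modulo $p^k$. If $uc_n$ lies in a given cell modulo $p^k$, then $c_n$ lies in one of $u$ intervals of length $1/u$ modulo $p^k$, and so in one of $2u$ cells. The left side of \eqref{eq:large} is therefore at most
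$$\epsilon/2+2u\,e^{\gamma k/2}\,m(N,k)\leq\epsilon/2+2u\,e^{-\gamma k/2},$$
which is a contradiction for large $k$.
\end{proof}

Apply the lemma with $N=N_i$ and $k=k_{N_i}$. By \eqref{eq:summable} and the Borel--Cantelli lemma, almost every $x$ satisfies $|A_{N_i}(x)|\leq2\epsilon$ for all large $i$. This proves \eqref{eq:goal}. \qed

\subsection{Proof of Theorem~\ref{th:leading}}

Now the relevant digits of $x$ are in a different place for each $n$. We condition on the digits which precede them and compare with martingale differences, as in \cite{HS,short}, but over windows whose length grows with $N$.

Let $(\Lambda^\ZZ,\PP,S)$ be the natural extension of $\mu$, with $S$ the left shift. For $\omega=(x_j)_{j\in\ZZ}$ write $x=\sum_{j\geq1}x_jp^{-j}$, and let $\Past_j$ be the $\sigma$-algebra generated by $(x_i)_{i\leq j}$. Fix $t\in\NN$ with $p^t\geq u$. For a large $N$ put
$$k=k_N,\qquad K=k+t,\qquad b_n=d_n-k,\qquad\xi_n=uc_np^{-b_n}\in[0,p^K).$$
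Let $J$ be the set of $n\in(\sqrt N,N]$ with $b_n\geq0$. By (a) and (c), $|J|=N-o(N)$. Since $\lfloor\xi_n\rfloor$ determines $\lfloor\xi_n/u\rfloor$, condition (b) shows that a cell contains $\xi_n$ for at most $Ne^{-\gamma k}$ indices $n\in J$.

Let $G\in\Past_K$ be the event that $x_1^K$ is typical and has conditional probability at most $e^{-(h-\eta/2)K}$ given $\Past_0$. For $n\in J$ define
$$Z_n=e(uc_nx)\,1_G(S^{b_n}\omega),\qquad Y_n=\EE(Z_n\mid\Past_{b_n}).$$
Then
\begin{equation}\label{eq:three}
|A_N|\leq o(1)+\frac1N\#\{n\in J:S^{b_n}\omega\notin G\}+\Big|\frac1N\sum_{n\in J}(Z_n-Y_n)\Big|+\frac1N\sum_{n\in J}|Y_n|.
\end{equation}
We estimate the last three terms in turn.

\medskip
\noindent\textbf{Most windows are good.} Let $I(\omega)$ be minus the logarithm of the conditional probability of $x_1$ given $\Past_0$, so that $\EE I=h$. Choose $R$ such that $g_1=\min(I,R)$ has mean greater than $h-\eta/4$, and let $g_2$ be the indicator of $x_1^L\notin\DD$. By the chain rule, $G$ occurs whenever the averages of $g_1\circ S^j$ and $g_2\circ S^j$ over $0\leq j<K$ are both within $\eta/4$ of their means. So it suffices to show that for every bounded $g$ of mean zero,
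\begin{equation}\label{eq:windows}
\frac1N\sum_{n\in J}\Big|\frac1K\sum_{j=0}^{K-1}g(S^{b_n+j}\omega)\Big|\longrightarrow0\qquad\text{almost surely.}
\end{equation}
Fix $\ell$ and let $\bar g=|\ell^{-1}\sum_{j=0}^{\ell-1}g\circ S^j|$. The inner term in \eqref{eq:windows} is at most the corresponding average of $\bar g$, plus $2\ell\|g\|_\infty/K$. The windows $[b_n,b_n+K)$ lie in $[0,d_N+t)$, and by (c) each integer belongs to at most $2CNk/d_N$ of them. Hence the left side of \eqref{eq:windows} is at most
$$\frac{2C}{d_N}\sum_{j=0}^{d_N+t-1}\bar g(S^j\omega)+o(1),$$
which tends almost surely to $2C\,\EE\bar g$. As $\EE\bar g\to0$ when $\ell\to\infty$, this proves \eqref{eq:windows}. So the first term tends to zero almost surely.

\medskip
\noindent\textbf{The differences $Z_n-Y_n$.} Suppose that $b_{n'}\geq b_n+2K$. Since $uc_n<p^{b_n+K}$, the variable $Z_n-Y_n$ is within $2\pi p^{-K}$ of a $\Past_{b_{n'}}$-measurable one. Its covariance with $Z_{n'}-Y_{n'}$ is therefore at most $4\pi p^{-K}$ in modulus. By (c) and (a), the number of pairs with $|b_n-b_{n'}|<2K$ is $O(N^2/(\log N)^2)$. Thus
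$$\EE\Big|\frac1N\sum_{n\in J}(Z_n-Y_n)\Big|^2=O\big((\log N)^{-2}+p^{-k_N}\big).$$
This is summable along $(N_i)$, so the second term tends to zero almost surely along $(N_i)$.

\medskip
\noindent\textbf{The conditional expectations.} Put $\Psi(\omega,\xi)=|\EE(e(\xi x)1_G\mid\Past_0)(\omega)|$, using a regular conditional distribution. The number $x-p^{-b_n}T^{b_n}x$ is $\Past_{b_n}$-measurable, so $|Y_n|=\Psi(S^{b_n}\omega,\xi_n)$.

Fix a past $\omega$. If $\PP(G\mid\Past_0)<\epsilon$, then $\Psi(\omega,\cdot)<\epsilon$. Otherwise let $\sigma$ be the law of $x$ conditioned on this past and on $G$. It is $K$-full once $e^{\eta K/2}\geq1/\epsilon$, and $\Psi(\omega,\xi)\leq|\hat\sigma(\xi)|$. In both cases Proposition~\ref{prop:spectrum} gives
$$\#\{n\in J:\Psi(\omega,\xi_n)\geq\epsilon\}\leq Ne^{\gamma K/2-\gamma k}.$$
By stationarity, the expectation of $\#\{n\in J:|Y_n|\geq\epsilon\}$ obeys the same bound. Markov's inequality, \eqref{eq:summable} and the Borel--Cantelli lemma show that almost surely this number is at most $\epsilon N$ for $N=N_i$ and all large $i$. The third term is then at most $2\epsilon$.

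Substituting in \eqref{eq:three} gives \eqref{eq:goal}. \qed

\subsection{Proofs of the Corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
In each case we apply Theorem~\ref{th:main}.
\begin{enumerate}
\item Choose $\delta>0$ with $\Gamma_p<2-2\delta$, and define $k=k_N$ by $p^{k-1}<N\leq p^k$. For large $N$, counting the pairs in one residue class gives $(Nm(N,k))^2\leq p^{(2-2\delta)k}$. Hence $m(N,k)\leq p^{1-\delta k}$.
\item Let $k_N$ be the least $k\geq1$ with $p^k>c_N$. Then $k_N$ is of order $\log N$, and $m(N,k_N)=O(1/N)$.
\item Let $r$ be a prime which divides $p$ but not $q$. There is a $\kappa>0$ such that for all $k$, the multiplicative order of $q$ modulo $r^k$ is at least $\kappa r^k$. Let $k_N$ be the least $k$ with $\kappa r^k>a_N$. Then $k_N$ is of order $\log N$, and $q^{a_1},\ldots,q^{a_N}$ are distinct modulo $p^{k_N}$, so $m(N,k_N)=1/N$. \qedhere
\end{enumerate}
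\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:factorial}]
We apply Theorem~\ref{th:leading} with $k_N=\lfloor\frac13\log_pN\rfloor$. For both sequences $d_N$ is of order $N\log N$, which gives (a). For large $N$ and $n>\sqrt N$ we have $d_{n+1}-d_n\geq\log_pn-1>k_N$, which gives (c).

In both cases $\log_pc_n=f(n)$ for a smooth function with $f''(t)$ of order $1/t$. Van der Corput's second derivative test, applied on dyadic ranges, gives $|\sum_{n\leq N}e(rf(n))|=O(\sqrt{rN})$ for $r\geq1$. By the Erd\H{o}s--Tur\'an inequality, the discrepancy of $f(1),\ldots,f(N)$ modulo $1$ is $O(N^{-1/3})$ (see \cite{KN} for both inequalities). Prescribing $\lfloor c_np^{k_N-d_n}\rfloor$ confines $\{f(n)\}$ to an interval of length $O(p^{-k_N})$. So each value occurs $O(Np^{-k_N})$ times, which gives (b).
\end{proof}

\section{Sharpness}\label{sec:sharp}

We prove the two parts of Theorem~\ref{th:sharp}. Both sequences are defined on the blocks $I_v=(2^v,2^{v+1}]\cap\NN$.

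\subsection{Superpolynomial Growth}

Choose integers $\ell_i$, for $i\geq1$, so large that $\ell_i\geq4^i+5$, $\ell_{i+1}\geq4^i\ell_i$ and
$$\psi(n)\geq n^{1+4^i\log_2p}\qquad\text{for all }n\geq2^{\ell_i}.$$
Put $t_0=0$. If $v=\ell_i+j$ with $1\leq j\leq4^i$, put $t_v=j\ell_i$, and for all other $v\geq1$ put $t_v=t_{v-1}$. Define
$$c_1=1,\qquad c_n=np^{t_v}\quad(n\in I_v).$$
Since $(t_v)$ is nondecreasing, $(c_n)$ is strictly increasing. If $\ell_i<v\leq\ell_{i+1}$ and $n\in I_v$, then $t_v\leq4^i\ell_i\leq4^i\log_2n$, so $c_n\leq\psi(n)$.

Let $\mu$ be the measure whose digits form the following stationary renewal process. The digits are $0$ and $1$, and the distances between consecutive $1$'s are independent. Each distance equals $4\ell_i$ with probability $4^{-i}/\ell_i$, for $i\geq1$, and equals $1$ with the remaining probability. The mean distance is less than $3$. The first return map to $\{x_1=1\}$ is isomorphic to a nontrivial Bernoulli shift, so $\mu$ is ergodic, and it has positive entropy by Abramov's formula.

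Let $R_i=\lfloor4^i\ell_i/3\rfloor$, and consider the event that the $r$-th distance equals $4\ell_i$ for some $r\in(R_i/2,R_i]$. These ranges are disjoint, so the events are independent. Their probabilities tend to $1-e^{-1/6}$, and hence almost surely infinitely many of them occur. By the law of large numbers, the $r$-th digit $1$ appears before position $3r$ for all large $r$. Thus for almost every $x$ there are infinitely many $i$ for which
$$x_{s+1}=\cdots=x_{s+4\ell_i-1}=0\qquad\text{for some }1\leq s\leq4^i\ell_i.$$

For such $i$ and $s$, let $v=\ell_i+\lceil s/\ell_i\rceil$. Then $s\leq t_v<s+\ell_i$, and so $T^{t_v}x\leq p^{-2\ell_i}$. Every $n\in I_v$ is at most $2^{2\ell_i-4}$, and therefore $\{c_nx\}\leq1/16$. So at least half of the first $2^{v+1}$ points $\{c_nx\}$ lie in $[0,1/16]$, and $(c_nx)$ is not uniformly distributed. \qed

\subsection{Polylogarithmic Moduli}

Let $\mu$ have independent digits, equal to $1$ with a small probability and to $0$ otherwise. We take this probability so small that $0<h<1/(6C)$ and $|\hat\mu(1)-1|<1/100$. Since $\mu$ has no atoms, Wiener's theorem provides an integer $\beta\geq2$ with $|\hat\mu(\beta)|<1/100$.

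Put $K_v=\lceil2C\log v\rceil$. For large $K$, the number of $v$ with $K_v=K$ is of order $e^{K/(2C)}$, and so exceeds $e^{3hK}$. We can therefore choose points $w_v\in[0,1)$ so that for all large $K$, every cylinder of length $2K$ and mass at least $e^{-3hK}$ contains some $w_v$ with $K_v=K$. By the Shannon--McMillan--Breiman theorem, for almost every $x$ there are infinitely many $v$ with
\begin{equation}\label{eq:guess}
|x-w_v|\leq p^{-2K_v}.
\end{equation}

For $n\in I_v$, let $r_n\in[0,p^{K_v})$ be the residue of $n$ modulo $p^{K_v}$, and set
$$\beta_n=\begin{cases}1&\text{if }\cos(2\pi r_nw_v)\geq0,\\ \beta&\text{otherwise,}\end{cases}\qquad c_n=r_n+\beta_np^{n^2}.$$
This sequence is strictly increasing from some point on, and we put $c_n=n$ before that point. If $N$ is large and $\sqrt N<n\leq N$, then the block of $n$ has $K_v\geq k_N$, so $c_n\equiv n$ modulo $p^{k_N}$. Hence
$$m(N,k_N)\leq p^{-k_N}+2N^{-1/2}\leq2p^{-k_N}.$$

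Let $n\in I_v$. Up to an error $O(2^{-v})$, the function $e(r_nx)$ depends only on the first $2^v$ digits, and $e(\beta_np^{n^2}x)$ depends only on the digits in positions $(n^2,(n+1)^2]$. These sets of digits are independent, and $e(\beta_np^{n^2}x)$ has mean $\hat\mu(\beta_n)$. It follows that
$$\int\Big|2^{-v}\sum_{n\in I_v}\big(e(c_nx)-e(r_nx)\hat\mu(\beta_n)\big)\Big|^2d\mu(x)=O(2^{-v}),$$
so the average inside the integral tends to zero almost everywhere.

If \eqref{eq:guess} holds, then $|r_nx-r_nw_v|\leq p^{-K_v}$ for all $n\in I_v$. For almost every $x$, and along such $v$, we conclude that
$$\operatorname{Re}\,2^{-v}\sum_{n\in I_v}e(c_nx)\geq2^{-v}\sum_{n\in I_v}\max\big(\cos(2\pi r_nx),0\big)-\frac1{100}-o(1).$$
Apart from $o(2^v)$ terms, $r_n$ takes each value in $[0,p^{K_v})$ equally often. Since $x$ is irrational, the right side tends to $1/\pi-1/100>0$. If $(c_nx)$ were uniformly distributed, the left side would tend to zero. \qed

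\appendix

\section{Proofs for Section~\ref{sec:full}}\label{app:entropy}

Both lemmas rest on the following observation: for a random variable $Y\in[0,1)$,
\begin{equation}\label{eq:varent}
\Var Y\leq p^{-2L}\quad\Longrightarrow\quad H(\lfloor p^LY\rfloor)\leq2.
\end{equation}
Indeed, $Z=\lfloor p^LY\rfloor=p^LY-\{p^LY\}$ has standard deviation at most $3/2$. If $U$ is independent of $Z$ and uniform on $[0,1)$, then $H(Z)$ is the differential entropy of $Z+U$. Gaussians maximize differential entropy for a given variance, so
$$H(Z)\leq\tfrac12\log\big(2\pi e(\tfrac94+\tfrac1{12})\big)<2.$$

\begin{proof}[Proof of Lemma~\ref{lem:points}]
All entropies are taken with respect to $\sigma$. Put $s_j=\sigma(V_j\leq p^{-2L})$ and $H_j=H(x_1^j)$. The bound on cylinders gives $H_k\geq(h-\eta)k$, and each digit contributes at most $\log p$. Hence
\begin{equation}\label{eq:lowerent}
\sum_{j=0}^{k-L}H(x_{j+1}^{j+L}\mid\FF_j)=\sum_{j=k-L+1}^kH_j-\sum_{j=0}^{L-1}H_j\geq L(h-\eta)k-2L^2\log p.
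\end{equation}
Let $Q$ be a cylinder of length $j$ with positive mass. If $V_j\leq p^{-2L}$ on $Q$, then by \eqref{eq:varent} the entropy of $x_{j+1}^{j+L}$ given $Q$ is at most $2$. In any case, by first revealing whether this word is in the dictionary, we see that its entropy is at most
$$\log2+(h+\eta)L+L\log p\cdot\sigma(x_{j+1}^{j+L}\notin\DD\mid Q).$$
Averaging over $Q$,
$$H(x_{j+1}^{j+L}\mid\FF_j)\leq2+(h+\eta)L(1-s_j)+L\log p\cdot\sigma(x_{j+1}^{j+L}\notin\DD).$$
Since $\sigma$ is carried by typical words, the last probabilities sum to at most $\eta k$. We sum over $j$, compare with \eqref{eq:lowerent}, divide by $L$ and use $2/L\leq\eta$, to obtain
$$h\sum_{j=0}^{k-L}s_j\leq(3+\log p)\eta k+2L\log p.$$
The remaining $L+1$ terms $s_j$ are at most $1$ each, and the lemma follows for large $k$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:freq}]
Put $q_j=\lfloor\xi/p^j\rfloor$ and $M=\lceil4/\gamma\rceil$. We have $H(q_j)\geq\gamma k-M\log p$ for $j<M$, and $H(q_j)\leq M\log p$ for $j>k-M$. Hence
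$$\sum_{j=M}^kH(q_{j-M}\mid q_j)=\sum_{j=0}^{M-1}H(q_j)-\sum_{j=k-M+1}^kH(q_j)\geq4k-2M^2\log p.$$
Note that $q_{j-M}=p^Mq_j+\lfloor p^M\{\xi/p^j\}\rfloor$. By Markov's inequality, the conditional variance of $\{\xi/p^j\}$ given $q_j$ exceeds $p^{-2M}$ with probability at most $p^{2M}W_j$. So \eqref{eq:varent} gives
$$H(q_{j-M}\mid q_j)\leq2+Mp^{2M}W_j\log p.$$
For $k\geq2M^2\log p$, the two estimates prove the lemma with $b=(Mp^{2M}\log p)^{-1}$.
\end{proof}

\end{document}
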